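\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ppirr}{$\mathbb{P}^2$-irreducible}
\newcommand{\rps}{\mathbb{R}P^3}

\title{Face pairing graphs and two-edge cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burton showed that the face pairing graph of a closed minimal {\ppirr}
triangulation with at least three tetrahedra contains no triple edge, no
one-ended chain with a double handle and, unless it is a double-ended
chain, no broken double-ended chain. We give a short self-contained proof
that needs no list of gluings. Each of these subgraphs can be cut off by
two edges, and $k$ tetrahedra cut off in this way must have one vertex and
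exactly $k-1$ interior edges. The same argument shows that one-ended chains
are layered solid tori, and it excludes two further subgraphs found later
by Burton. Orientable and non-orientable manifolds are treated together.
\end{abstract}

\section{Introduction}

A census of 3-manifolds is built by listing 4-valent graphs and then trying
to glue tetrahedra in the pattern that each graph prescribes. The second
step is very expensive, so it pays to recognise graphs that cannot come
from a minimal triangulation.

Matveev \cite{matveev6} and Martelli and Petronio \cite{mp9} used
properties of minimal spines to build censuses of closed orientable
manifolds. In 2003 Burton \cite{facegraphs} found three families of
subgraphs that are forbidden with or without orientability, and that rule
out more than half of all graphs on four to eleven vertices. His proof
quotes the theorem that minimal triangulations have one vertex. It then
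analyses edges of low degree, $L(3,1)$ spines, cones of one or two faces,
spheres of two faces, and the ways of joining two tetrahedra along two
faces. These results leave six gluings to inspect for the triple edge and
nineteen for the double handle. Burton later added more forbidden subgraphs
\cite{unionfind}, and rederived several of the preliminary constraints
\cite{crushing} from the 0-efficiency theory of Jaco and Rubinstein
\cite{jr}.

We replace this analysis by one Euler characteristic count
(Lemma~\ref{l-cut}). From it we obtain all four theorems of
\cite{facegraphs}, as Theorems~\ref{t-chain}, \ref{t-broken}
and~\ref{t-three} below. The last of these covers the triple edge and the
double handle at once, along with Theorems~4.7 and~4.8 of \cite{unionfind}.
The lemmas of \cite{facegraphs} on cones and double edges are not needed,
and we do not reprove them.

The tools come from the theory of spines. Theorem~\ref{t-spine} is due to
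Matveev \cite{matveev90}, and in the non-orientable case to Martelli and
Petronio \cite{mpdecomp}. We include a proof along their lines, so that
only basic piecewise linear topology is assumed. The idea of cutting a
minimal spine at two singular edges and extending the cut to a closed
surface comes from Martelli and Petronio's study of bricks \cite{mp9}, and
Lemma~\ref{l-cut} is an adaptation of it. The view of a double handle as a
triple edge with one edge replaced by a chain is taken from
\cite{unionfind}. Our contribution is to show that the resulting count of
vertices and edges settles all of these subgraphs directly.

Section~\ref{s-prelim} collects what we need from minimality, and
Section~\ref{s-main} proves the main results. Three small triangulations
are recalled in Appendix~\ref{a-small}.

\subsection{Assumptions}

A \emph{triangulation} is a finite set of tetrahedra whose faces are glued
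affinely in pairs, with no edge identified with itself in reverse.
Throughout, $T$ is a triangulation of a connected 3-manifold $M$ by
$n\geq 3$ tetrahedra, with the following properties.
\begin{itemize}
\item \emph{Closed:} $M$ is compact without boundary, so every vertex link
is a sphere.
\item \emph{\ppirr:} every embedded sphere in $M$ bounds a ball, and $M$
contains no two-sided projective plane.
\item \emph{Minimal:} every triangulation of $M$ has at least $n$
tetrahedra.
\end{itemize}

By Appendix~\ref{a-small}, $M$ is not $S^3$, $\rps$ or $L(3,1)$. It follows
that \emph{$M$ contains no projective plane at all}. Indeed, a one-sided
projective plane has a punctured $\rps$ as its neighbourhood, and
irreducibility would then give $M=\rps$.

\subsection{Face Pairing Graphs}

The \emph{face pairing graph} $G$ of $T$ has a vertex for each tetrahedron
and an edge for each glued pair of faces. It is connected and 4-valent, and
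it may have loops and multiple edges.

\begin{defn}[Chains]
A \emph{one-ended chain} consists of distinct vertices $v_1,\ldots,v_k$
with $k\geq1$, a loop at $v_1$, and a double edge from $v_i$ to $v_{i+1}$
for each $i<k$. We call $v_k$ its \emph{last vertex}. Adding a loop at
$v_k$ gives a \emph{double-ended chain}.

A \emph{broken double-ended chain} consists of two disjoint one-ended
chains and one edge joining their last vertices.

A \emph{one-ended chain with a double handle} consists of a one-ended
chain, two further vertices joined by a double edge, and an edge from each
of these two vertices to the last vertex of the chain.
\end{defn}

\section{Properties of Minimal Triangulations} \label{s-prelim}

Minimality is easier to use for spines than for triangulations, because
pieces of a spine can simply be deleted. Section~\ref{s-spines} translates
minimality into this language, and Section~\ref{s-dual} draws three
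consequences for $T$.

\subsection{Spines} \label{s-spines}

By a \emph{spine} we mean a compact polyhedron $Q\subset M$ of dimension at
most two such that removing the interior of a regular neighbourhood $N(Q)$
leaves a disjoint union of balls. We call these balls \emph{chambers}. A
spine is connected, and it remains a spine after a collapse. It also
remains a spine if we delete a non-singular open disc that has different
chambers on its two sides, since this joins two balls along a disc.

We call $Q$ \emph{almost simple} if the link of each of its points embeds
in the complete graph $K_4$. A \emph{true vertex} is a point whose link is
all of $K_4$. A subpolyhedron of an almost simple polyhedron is almost
simple and has no new true vertices. We call $Q$ \emph{simple} if every
link is a circle, a theta graph or $K_4$. The points of the last two kinds
form the \emph{singular set}.

\begin{lemma}[Replacing a Ball] \label{l-replace}
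Let $Q$ be a spine, and let $B$ be a ball whose boundary $S$ meets $Q$
transversely in a non-empty connected set. If $D$ is a component of
$S\setminus Q$, then $(Q\setminus B)\cup(S\setminus D)$ is a spine.
\end{lemma}

\begin{proof}
The components of $S\setminus Q$ are discs. They cut the chambers into
balls, so $Q\cup S$ is a spine. Deleting everything inside $B$ gives the
spine $(Q\setminus B)\cup S$, in which $B$ is a single chamber. The disc
$D$ separates this chamber from a different one, so it may be deleted too.
\end{proof}

\begin{theorem}[Matveev; Martelli and Petronio] \label{t-spine}
Every almost simple spine of $M$ has at least $n$ true vertices.
\end{theorem}

\begin{proof}
Take an almost simple spine with $v$ true vertices. Triangulate it, and let
$Q$ be a minimal subcomplex that is still a spine. Then $Q$ admits no
collapse, and it is not a point since $M\neq S^3$. Suppose that some edge
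of $Q$ lies in no triangle. A disc in $N(Q)$ transverse to this edge can be
capped off in a chamber, giving a sphere that meets $Q$ in one point. This
sphere bounds a ball $B$. By Lemma~\ref{l-replace},
$Q\setminus\operatorname{int}B$ is a spine, and it collapses to a smaller
subcomplex, a contradiction. Hence every edge lies in at least two
triangles. No link has an isolated point or a free end, and so $Q$ is
simple.

Now choose $Q$, among all simple spines with at most $v$ true vertices, so
that its singular set $\Sigma$ has the fewest components. If $\Sigma$ is
empty, then $Q$ is a surface covered by the spheres $\partial N(Q)$. It is
not a projective plane, so it is a sphere and $M=S^3$. Thus $\Sigma$ is
non-empty.

Let $\gamma$ be a boundary circle of a regular neighbourhood of $\Sigma$ in
$Q$. The part of $N(Q)$ over $\gamma$ is an annulus or a M\"obius band.
Capping it off with disjoint discs in the chambers gives a closed surface
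that meets $Q$ in $\gamma$. This is not a projective plane, so it is a
sphere and bounds a ball $B$. Lemma~\ref{l-replace} lets us replace
$Q\cap B$ by a disc, so by the choice of $Q$ the ball $B$ misses $\Sigma$.
Thus $Q\cap B$ is a connected surface with boundary $\gamma$. It is
two-sided because it is properly embedded in a ball, so it can be pushed
into the boundary of a chamber. It is therefore a disc. This shows that all
components of $Q\setminus\Sigma$ are discs, and hence that $\Sigma$ is
connected.

Suppose that $\Sigma$ is a circle. Then $M$ is obtained from $N(\Sigma)$ by
adding 2-handles and 3-handles, and the 2-handles run along $\Sigma$ three
times in total. So $M$ has Heegaard genus at most one and
$|\pi_1(M)|\leq3$. This makes it $S^3$, $\rps$ or $L(3,1)$, all of which
are excluded.

Hence $\Sigma$ is a 4-valent graph on the true vertices. Its vertices and
edges, the discs of $Q\setminus\Sigma$ and the chambers form a cell
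decomposition of $M$. The dual decomposition is a triangulation with one
tetrahedron for each true vertex, and so $v\geq n$.
\end{proof}

\subsection{The Dual Spine} \label{s-dual}

Let $P$ be the 2-skeleton of the cell decomposition dual to $T$. It is a
simple spine with $n$ true vertices, and we identify its singular set with
$G$. It has a 2-cell for each edge of $T$ and a chamber for each vertex of
$T$. The first and third lemmas below are well known; see
\cite{facegraphs,jr,mpdecomp}.

\begin{lemma}[One Vertex] \label{l-vertex}
The triangulation $T$ has one vertex and $n+1$ edges.
\end{lemma}

\begin{proof}
If $T$ had several vertices, some edge would join two different ones.
Deleting the dual 2-cell from $P$ would leave a spine, and would destroy
the true vertices on the boundary of that cell. This contradicts
Theorem~\ref{t-spine}. Since $T$ has $2n$ faces and $\chi(M)=0$, the number
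of edges is $n+1$.
\end{proof}

\begin{lemma}[Empty Balls] \label{l-ball}
Let $B$ be a ball whose boundary $S$ meets $P$ transversely in a connected
trivalent graph $\Gamma$, with vertex set $S\cap G$. Suppose that some
component $D$ of $S\setminus\Gamma$ has every vertex of $\Gamma$ on its
frontier. Then $B$ contains no vertex of $G$.
\end{lemma}

\begin{proof}
The polyhedron $(P\setminus B)\cup S$ is simple. Its true vertices are the
vertices of $\Gamma$ and the vertices of $G$ outside $B$. Deleting $D$
destroys all those of the first kind, and leaves a spine by
Lemma~\ref{l-replace}. By Theorem~\ref{t-spine}, all $n$ vertices of $G$
lie outside $B$.
\end{proof}

\begin{lemma}[Degree Two Edges] \label{l-degtwo}
No edge of $T$ of degree two belongs to two distinct tetrahedra.
\end{lemma}

\begin{proof}
Gluing the two tetrahedra around such an edge $e$ gives a ball with four
boundary faces. A slightly shrunken copy $B$ of this ball embeds in $M$,
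and $\partial B\cap P$ is the graph dual to the four faces. Each of the two
corners not on $e$ belongs to all four faces, so its dual region can serve
as $D$ in Lemma~\ref{l-ball}. But $B$ contains two vertices of $G$.
\end{proof}

\section{Main Results} \label{s-main}

In Section~\ref{s-struct} we study the part of $T$ that lies on one side of
a two-edge cut of $G$. In Section~\ref{s-graphs} we apply this to the
forbidden subgraphs.

\subsection{Structural Properties of Triangulations} \label{s-struct}

\begin{defn}[Side]
Let $U$ be a set of vertices of $G$ that is joined to its complement by
exactly two edges. Take the tetrahedra of $U$, and make only the gluings
given by edges with both ends in $U$. We call the resulting complex $X$ a
\emph{side}, and we call its two unglued faces \emph{free}. An edge of $X$
is a \emph{boundary edge} if it lies in a free face, and is \emph{interior}
otherwise.
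\end{defn}

The vertices and edges of $X$ are determined by these gluings alone, so
they might be identified further in $T$. This cannot happen to an interior
edge, since all the gluings around it have already been made. The two free
faces have six edges, which are matched in pairs in $X$, so $X$ has three
boundary edges. Since three is odd, at least one of them lies in both free
faces.

\begin{lemma}[Two-Edge Cuts] \label{l-cut}
Let $X$ be a side with $k$ tetrahedra. Then:
\begin{enumerate}
\item[(a)] $X$ has exactly one vertex;
\item[(b)] $X$ has exactly $k-1$ interior edges;
\item[(c)] the three boundary edges of $X$ remain distinct in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a small ball around the unique vertex of $T$, and let $X^\circ$
be $X$ with the corresponding corners cut off. Then $X^\circ$ is a compact
3-manifold with boundary $F\cup L$, where $F$ consists of the two truncated
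free faces and $L$ consists of the vertex links of $X$. The surface $F$ is
made from two hexagons by three edge gluings. It is connected, and
$\chi(F)=-1$. Let $b\geq1$ be the number of circles in
$\partial F=\partial L$.

The natural map $X^\circ\to M$ is injective away from $F$. By pushing $F$
slightly into $X^\circ$ we make it an embedding, with $L$ lying in the
sphere $\partial V$. Now $F$ meets $P$ transversely in the graph $\Gamma$
dual to the free faces. This is a connected trivalent graph with two
vertices, one on each edge of the cut. Cap off $F$ with $b$ disjoint discs
in $V$. We obtain a closed connected surface $S\subset M$ with
\[ S\cap P=\Gamma, \qquad \chi(S)=b-1 . \]
In particular $b\leq3$. If $b=2$ then $S$ is a projective plane, which is
impossible. If $b=3$ then $S$ is a sphere and bounds a ball $B$. Some edge
of $\Gamma$ joins its two vertices, and a region of $S$ beside this edge
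can serve as $D$ in Lemma~\ref{l-ball}. Yet $S$ crosses each edge of the
cut exactly once, so $B$ contains a vertex of $G$. This contradiction shows
that $b=1$.

Thus $L$ is a subsurface of the sphere $\partial V$ with one boundary
circle. It is therefore a single disc, which proves (a).

It follows that $X$ is a compact 3-manifold with
$\chi(X)=\frac12\chi(\partial X)=\frac12\chi(S)=0$. If $X$ has $i$ interior
edges, then counting cells gives
\[ 0=1-(i+3)+(2k+1)-k , \]
which proves (b).

Finally, the other $n-k$ tetrahedra also form a side. Of the $n+1$ edges of
$T$, exactly $(k-1)+(n-k-1)=n-2$ are interior to one of the two sides. The
remaining three lie in the faces of the cut, so they are the images of the
three boundary edges of $X$. This proves (c).
\end{proof}

\begin{defn}[Layered Solid Torus]
Gluing the face $ABC$ of a tetrahedron $ABCD$ to the face $BCD$, with the
corners in this order, gives a solid torus. Its boundary is a one-vertex
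torus made of two triangles. A \emph{layering} glues two faces of a new
tetrahedron to the two boundary faces, so that both gluings send the common
edge of these faces to the same boundary edge in the same direction. This
flips one edge of the boundary torus. A \emph{standard layered solid torus}
\cite{facegraphs,jr} is the result of zero or more layerings on the
one-tetrahedron solid torus.
\end{defn}

The boundary of a standard layered solid torus can be drawn as a square
with a diagonal and with opposite sides identified. Thus each boundary edge
lies in both boundary faces. Moreover, \emph{the half-turn of the square
exchanges the two faces and sends each edge to itself in reverse}.

\begin{theorem} \label{t-chain}
The tetrahedra of any one-ended chain in $G$, glued along the edges of the
chain, form a standard layered solid torus.
\end{theorem}

\begin{proof}
Let $X_k$ be the complex formed by the first $k$ tetrahedra of the chain.
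If $k<n$ then $X_k$ is a side, because $G$ is connected.

The gluing that forms $X_1$ extends to a permutation of the four corners of
the tetrahedron, and the vertices of $X_1$ correspond to the cycles of this
permutation. By Lemma~\ref{l-cut}(a) it is a 4-cycle. So with suitable
labels it glues $ABC$ to $BCD$.

Suppose that $X_k$ is a standard layered solid torus and that the chain
continues, so that $k<n$. Two faces of the next tetrahedron are glued to
the free faces of $X_k$, and each gluing sends their common edge to a
boundary edge of $X_k$. These two boundary edges are equal in $T$, so they
are equal in $X_k$ by Lemma~\ref{l-cut}(c). The directions agree, since no
edge of $T$ is identified with itself in reverse. Hence $X_{k+1}$ is
obtained from $X_k$ by a layering.
\end{proof}

\subsection{Properties of Face Pairing Graphs} \label{s-graphs}

\begin{theorem} \label{t-broken}
If $G$ contains a broken double-ended chain, then $G$ is a double-ended
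chain.
\end{theorem}

\begin{proof}
Let the two one-ended chains have $k_1$ and $k_2$ vertices. The last vertex
of each has one edge end unaccounted for. If these two ends form an edge,
then $G$ is a double-ended chain.

Otherwise the $k_1+k_2$ tetrahedra form a side $X$, consisting of two
layered solid tori glued along one face. Every boundary edge of either
solid torus lies in both of its boundary faces, and hence in a free face of
$X$. So the interior edges of $X$ are just those of the two solid tori. By
Lemma~\ref{l-cut}(b) these number $(k_1-1)+(k_2-1)$, whereas the same lemma
applied to $X$ requires $k_1+k_2-1$.
\end{proof}

Let $u$ and $u'$ be distinct vertices of $G$. A \emph{connection} between
them is either an edge $uu'$, or a one-ended chain that avoids $u$ and $u'$
and whose last vertex is joined to both. Distinct chains of this kind are
disjoint, since $G$ is 4-valent.

\begin{theorem} \label{t-three}
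No two vertices of $G$ have three connections between them. In particular,
$G$ contains no triple edge and no one-ended chain with a double handle.
\end{theorem}

\begin{proof}
Suppose that $u$ and $u'$ have three connections, of which $j$ are chains.
A triple edge is the case $j=0$, and a double handle is the case $j=1$.
Each of $u$ and $u'$ has one edge end unaccounted for. If these two ends
form an edge, then $j\geq1$ because $n\geq3$, and we use this edge in place
of one of the chains. We may therefore assume that the tetrahedra
$\Delta,\Delta'$ of $u,u'$ and those of the $j$ chains form a side $X$.

Label the corners of both $\Delta$ and $\Delta'$ by $0,1,2,3$, and give
each face the label of the opposite corner. Do this so that face $0$ is
free and face $i$ belongs to the $i$th connection for $i=1,2,3$. The $i$th
connection gives a bijection $\varphi_i$ from the corners of face $i$ of
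$\Delta$ to those of face $i$ of $\Delta'$, as follows.
\begin{itemize}
\item If the connection is an edge, then $\varphi_i$ is the gluing map. The
directed edge $xy$ is identified with $\varphi_i(x)\varphi_i(y)$.
\item If the connection is a chain, then the two faces are glued to the
boundary of a layered solid torus, and we define $\varphi_i$ by the
half-turn. The directed edge $xy$ is identified with
$\varphi_i(y)\varphi_i(x)$.
\end{itemize}

Call an interior edge of $X$ \emph{central} if it is an edge of $\Delta$ or
$\Delta'$. The other interior edges are those of the $j$ solid tori. By
Lemma~\ref{l-cut}(b), $X$ has one fewer interior edge than it has
tetrahedra, and so does each solid torus. Hence
\[ \text{$X$ has exactly $j+1$ central edges.} \]
A central edge avoids the free faces, so in $\Delta$ and $\Delta'$ it can
appear only as one of the \emph{spokes} $01$, $02$, $03$. As we walk around
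it we meet spokes of $\Delta$ and $\Delta'$ alternately. Thus both
tetrahedra have the same number $s$ of central spokes, and
$j+1\leq s\leq3$.

Call a central edge \emph{short} if it uses just one spoke of each
tetrahedron. A short edge passes through two different connections, and by
Lemma~\ref{l-degtwo} at least one of them is a chain.

\emph{Suppose that $s=3$.} Then each $\varphi_i$ sends spokes to spokes, so
it fixes the label $0$. If $j=0$, the two corners labelled $0$ form a
vertex of $X$ by themselves, contradicting Lemma~\ref{l-cut}(a). If
$j\geq1$, there are at least two central edges, so one of them is short.
Direct all spokes away from $0$. Edge connections preserve this direction
and chains reverse it. No edge is identified with itself in reverse, so
both connections of a short edge must be chains. Hence $j\geq2$. There are
then three central edges, all short, and so every connection is a chain.
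This contradicts $j+1\leq3$.

\emph{Suppose that $s\leq2$.} Either $j=0$ and the one central edge is not
short, or $j=1$ and there are two short edges. In both cases $s=2$, and we
may number the connections so that the central spokes of $\Delta$ are $02$
and $03$. If $j=1$ then both of these pass through the chain, which must be
the first connection. So in both cases the second and third connections are
edges.

Both central spokes of $\Delta$ lie in face $1$. Applying $\varphi_1$, we
see that the central spokes of $\Delta'$ also lie in face $1$, so they are
$02$ and $03$ as well. In face $2$ of either tetrahedron the only central
edge is $03$. Therefore $\varphi_2$ preserves $03$ and fixes the remaining
label $1$. In the same way $\varphi_3$ fixes $1$. Since corner $1$ lies
only in faces $0$, $2$ and $3$, the two corners labelled $1$ form a vertex
of $X$ by themselves. This again contradicts Lemma~\ref{l-cut}(a).
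\end{proof}

Theorems~\ref{t-broken} and~\ref{t-three} justify all three tests by which
the enumeration algorithm of \cite{facegraphs} discards graphs. The cases
$j=2$ and $j=3$ above are Theorems~4.7 and~4.8 of \cite{unionfind}.

\appendix
\section{Small Triangulations} \label{a-small}

Each of the following standard triangulations has two tetrahedra.
\begin{itemize}
\item The double of a tetrahedron is $S^3$.
\item Two tetrahedra glued around an edge of degree two form a ball with
four boundary faces. Identifying these faces antipodally gives $\rps$.
\item Two tetrahedra glued along the three faces at a corner form a ball
with two boundary faces. Identifying these faces with a one-third turn
gives $L(3,1)$.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{facegraphs}
B.~A. Burton, \emph{Face pairing graphs and 3-manifold enumeration},
J. Knot Theory Ramifications \textbf{13} (2004), 1057--1101.
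arXiv:math/0307382.

\bibitem{unionfind}
B.~A. Burton, \emph{Enumeration of non-orientable 3-manifolds using face
pairing graphs and union-find}, Discrete Comput. Geom. \textbf{38} (2007),
527--571. arXiv:math/0604584.

\bibitem{crushing}
B.~A. Burton, \emph{A new approach to crushing 3-manifold triangulations},
Discrete Comput. Geom. \textbf{52} (2014), 116--139. arXiv:1212.1441.

\bibitem{jr}
W.~Jaco and J.~H. Rubinstein, \emph{0-efficient triangulations of
3-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

\bibitem{mp9}
B.~Martelli and C.~Petronio, \emph{Three-manifolds having complexity at
most 9}, Experiment. Math. \textbf{10} (2001), 207--236.
arXiv:math/0005104.

\bibitem{mpdecomp}
B.~Martelli and C.~Petronio, \emph{A new decomposition theorem for
3-manifolds}, Illinois J. Math. \textbf{46} (2002), 755--780.
arXiv:math/0105034.

\bibitem{matveev90}
S.~V. Matveev, \emph{Complexity theory of three-dimensional manifolds},
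Acta Appl. Math. \textbf{19} (1990), 101--130.

\bibitem{matveev6}
S.~V. Matveev, \emph{Computer recognition of three-manifolds},
Experiment. Math. \textbf{7} (1998), 153--161.

\end{thebibliography}

\end{document}
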